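\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Pruning the Lawler-Moore Dynamic Program with Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the scheduling problem $P_m||\sum_j w_jU_j$, we run $n$ jobs on a
constant number $m$ of identical machines and pay the weight of every job
that misses its due date. Jansen, Schumacher, and Wambsganz [arXiv, 2026]
solved it in time $\tilde O(n+d_{\max}^{m+1})$, where $d_{\max}$ is the
largest due date, by confining each job to a window of completion times.
We give a simpler proof of their theorem with the same time and space
bounds. We place tokens on the time axis, and each job collects tokens
backwards from its due date until it finds none. The supply of tokens
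bounds the running time, and the point at which a job stops certifies that
it need not complete earlier. The algorithm uses only sorting, arrays,
and lists.
\end{abstract}

\section{Introduction}

An instance of $P_m||\sum_j w_jU_j$ consists of $m$ identical machines and
$n$ jobs. Job $j$ has a processing time $p_j$, a weight $w_j$, and a due
date $d_j\ge p_j$, all positive integers. Each machine runs its jobs one
after another without preemption, starting at time $0$. A job is
\emph{on time} if its completion time $C_j$ is at most $d_j$, and
\emph{late} otherwise. The total weight of the late jobs is to be
minimized. We write $D=d_{\max}=\max_j d_j$. The notation $O_m$ hides
factors that depend only on $m$, and $\tilde O_m$ also hides
polylogarithmic factors. As usual, a number takes one unit of space and an
arithmetic operation takes constant time.

The dynamic program of Lawler and Moore~\cite{LM69} tries up to $D$
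completion times for each job and takes $O_m(nD^m)$ time. Jansen,
Schumacher, and Wambsganz~\cite{JSW26} showed that
$\tilde O_m(D^2)$ pairs of a job and a completion time suffice in total.
We reprove their main result.

\begin{theorem}[\cite{JSW26}]\label{thm:main}
There is an algorithm that finds the optimal value of
$P_m||\sum_j w_jU_j$ in time $\tilde O_m(n+D^{m+1})$ and space
$O_m(n+D^m)$. With $\tilde O_m(D^{m+1})$ further space, it also returns an
optimal schedule within the same time bound.
\end{theorem}

The proof in~\cite{JSW26} first specifies the permitted completion times,
through a set of top-ranked jobs for each processing time and each point in
time. It shows that the permitted times of a job form an interval, and it
bounds their number by double counting. It then gives a heap algorithm and
proves, by two opposite inequalities, that this algorithm finds the
specified intervals. A pointer structure is added to recover the schedule.

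We instead \emph{define} the windows by a greedy scan that consumes
tokens. This removes the ranked sets, the interval lemma, the heaps, and
the proof that the algorithm meets a specification. A window is an
interval because it is the range of a scan. One count of the tokens pays
for both the scans and the dynamic program, and correctness depends only
on the point where a scan stops. We also need no pointer structure,
because the updates of the dynamic program can be read backwards.

\subsection{Related Work}

The closest work is~\cite{JSW26}, and the overall plan is theirs: restrict
the completion times, justify this by exchanging two jobs of equal
processing time, and apply the remaining updates in batches to a single
table. With their bound on the number of jobs per processing time and
their tie-breaking rule, our scan would produce their intervals. The proof
does not use this fact. What is new here is the token construction and the
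shorter argument that it permits.

The exchange and the harmonic sum go back to a folklore rule for knapsack
with capacity $t$, which keeps the $\lfloor t/p\rfloor$ most valuable items
of each size $p$~\cite[Remark~1.5]{PRW21}. Our scan resembles the textbook
greedy algorithm for unit-time jobs~\cite[Section~4.4]{HSR98}. There, jobs
search backwards from their due dates, heaviest first, and each occupies
one free slot. Here a job takes a token from every point it passes.

For $m=1$, Hermelin, Molter, and Shabtay~\cite{HMS24} had obtained time
$\tilde O(n+d_\# D^2)$ for $d_\#$ distinct due dates and asked for
$\tilde O(n+D^2)$. Time $O((n+D)^{2-\varepsilon})$ for some
$\varepsilon>0$ would imply a truly subquadratic algorithm for
$(\min,+)$-convolution~\cite{CMWW19}. Bringmann, Hermelin, Koana, and
Shabtay~\cite{BHKS26} prune the same dynamic program in another way, by
bounding the differences between machine loads.

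\paragraph{Organization of the Paper}
Section~\ref{sec:structure} constructs the windows and shows that some
optimal schedule respects them. Section~\ref{sec:algorithm} derives
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes.
No outside result is needed.

\section{Structure of an Optimal Schedule}\label{sec:structure}

Number the jobs so that $d_1\le\dots\le d_n$. A \emph{partial schedule}
is a schedule of a subset of the jobs in which all of them are on time.
Its \emph{weight} is the total weight of these jobs. Deleting the late jobs
from a schedule delays no other job, and the jobs missing from a partial
schedule can be appended at the end. It therefore suffices to find a
partial schedule of maximum weight $w^*$, and the optimal value is
$\sum_j w_j-w^*$.

Algorithm~\ref{alg:tokens} gives each job $j$ a \emph{window} $W_j$. It
has one round for each processing time $p$. The round begins with
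\[
  k_p=\lfloor mD/p\rfloor
\]
tokens on each of the points $p,\dots,D$ and none elsewhere. The jobs with
processing time $p$ then take turns, heaviest first. Each walks to the left
from its due date, takes one token from every point, and stops at the first
point that has none. Its window consists of the points at which it took a
token. Since the point $p-1$ has no tokens,
$W_j\subseteq\{p_j,\dots,d_j\}$.

\begin{algorithm}[ht]
\caption{Assigning windows}\label{alg:tokens}
\begin{algorithmic}[1]
\For{$p=1,\dots,D$}
  \State $c[0],\dots,c[p-1]\gets 0$ and $c[p],\dots,c[D]\gets k_p$
  \For{each job $j$ with $p_j=p$, by non-increasing weight (ties arbitrary)}
    \State $t\gets d_j$
    \While{$c[t]>0$}
      \State $c[t]\gets c[t]-1$;\quad $t\gets t-1$
    \EndWhile
    \State $W_j\gets\{t+1,\dots,d_j\}$
      \Comment{possibly empty; stored by its endpoints}
  \EndFor
\EndFor
\end{algorithmic}
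\end{algorithm}

For example, let $m=1$, $D=6$, and $p=3$, so that the points $3,\dots,6$
carry two tokens each. Jobs with due dates $4,6,5,6,6$, listed heaviest
first, receive the windows $\{3,4\}$, $\{3,4,5,6\}$, $\{5\}$, $\{6\}$, and
$\emptyset$.

\begin{lemma}\label{lem:count}
We have $\sum_j|W_j|\le mD^2(1+\ln D)$. Algorithm~\ref{alg:tokens} takes
$\tilde O_m(n+D^2)$ time and $O(n+D)$ space.
\end{lemma}

\begin{proof}
Both $\sum_j|W_j|$ and the number of iterations of the while loop equal
the number of tokens taken. The number of tokens supplied is at most
\[
  \sum_{p=1}^{D}Dk_p\le mD^2\sum_{p=1}^{D}\frac1p\le mD^2(1+\ln D).
\]
The remaining work is one sort of the jobs by $(p_j,-w_j)$, constant time
per job, and $D$ resets of the array $c$, which has $D+1$ entries.
\end{proof}

Call a partial schedule \emph{windowed} if every machine runs its jobs in
increasing order of index and every scheduled job $j$ has $C_j\in W_j$.

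\begin{lemma}\label{lem:exchange}
There is a windowed partial schedule of weight $w^*$.
\end{lemma}

\begin{proof}
Let $\pi(j)$ be the position of job $j$ in the order in which
Algorithm~\ref{alg:tokens} handles the jobs. Among all partial schedules of
weight $w^*$, choose one, $\tau$, whose jobs have the smallest sum of
positions. We may assume that every machine runs its jobs in index order.
This is Jackson's rule~\cite{Jac55}: the jobs of index at most $j$ on the
machine of $j$ all finish by time $d_j$, so $j$ is still on time after
sorting.

Suppose that a job $j$ of $\tau$ has $C_j\notin W_j$. Let $p=p_j$, and let
$t$ be the point at which $j$ stopped. Since $j$ is on time,
$p\le C_j\le t$. Thus $t$ had $k_p$ tokens at the start of round $p$, and
all were gone when $j$ arrived. They were taken by $k_p$ distinct jobs $h$,
each of which satisfies
\[
  p_h=p,\qquad \pi(h)<\pi(j),\qquad w_h\ge w_j,\qquad d_h\ge t\ge C_j.
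\]
These jobs and $j$ have total processing time $(k_p+1)p>mD$, while every
machine in $\tau$ finishes by time $D$. So some such $h$ is missing from
$\tau$. Run $h$ in the place of $j$. Then $h$ is on time, no other job
moves, the weight does not decrease, and the sum of positions decreases.
This contradicts the choice of $\tau$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

It remains to find a heaviest windowed partial schedule. We compute its
weight in Section~\ref{sec:value} and the schedule itself in
Section~\ref{sec:schedule}.

\subsection{Computation of the Optimal Value}\label{sec:value}

Let $X=\{0,\dots,D\}^m$, and let $e_1,\dots,e_m$ be the unit vectors. For
$x\in X$, let $F_j(x)$ be the largest weight of a windowed partial schedule
that uses only jobs from $\{1,\dots,j\}$ and has load $x_i$ on each machine
$i$. If there is none, let $F_j(x)=-\infty$. Thus $F_0(0)=0$, and
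$F_0(x)=-\infty$ for $x\ne0$. Such a schedule either omits $j$ or runs it
last on some machine $i$, where it completes at time $x_i$. Hence
\begin{equation}\label{eq:dp}
  F_j(x)=\max\Bigl(\{F_{j-1}(x)\}\cup
  \{F_{j-1}(x-p_je_i)+w_j : 1\le i\le m,\ x_i\in W_j\}\Bigr).
\end{equation}
Here $x-p_je_i\in X$, because $x_i\in W_j$ implies $x_i\ge p_j$.

Algorithm~\ref{alg:dp} evaluates~\eqref{eq:dp} in one array $f$. It builds
the whole list $L_j$ before changing $f$, so by induction $f=F_j$ after
iteration $j$. By Lemma~\ref{lem:exchange}, it returns $w^*$.

\begin{algorithm}[ht]
\caption{The Lawler-Moore recurrence on the windows}\label{alg:dp}
\begin{algorithmic}[1]
\State $f\gets F_0$
\For{$j=1,\dots,n$}
  \State $L_j\gets\bigl[\,(x,\ i,\ f[x-p_je_i]+w_j) :
         1\le i\le m,\ x\in X,\ x_i\in W_j\,\bigr]$
  \For{$(x,i,v)\in L_j$}
    \State $f[x]\gets\max\{f[x],v\}$
  \EndFor
\EndFor
\State \Return $\max_{x\in X}f[x]$
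\end{algorithmic}
\end{algorithm}

\subsection{Finding an Optimal Schedule}\label{sec:schedule}

To obtain a schedule, keep the lists. Start with $v=w^*$ and a vector $x$
with $F_n(x)=v$. For $j=n,\dots,1$, search $L_j$ for a triple $(x,i,v)$
with the current $x$ and $v$ and any $i$. If there is one, assign $j$ to
that machine $i$ and replace $(x,v)$ by $(x-p_je_i,\,v-w_j)$.

If $v=F_j(x)$ before step $j$, then $v=F_{j-1}(x)$ after it. This follows
from the definition of $L_j$ when a triple is found, and from~\eqref{eq:dp}
otherwise. At the end $v=F_0(x)$ is finite, so $x=0$ and $v=0$. Hence the
assigned jobs have total weight $w^*$. When they are run in index order,
each job $j$ completes at the time $x_i\in W_j$ given by its triple and is
therefore on time. Appending the other jobs gives an optimal schedule.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the jobs by due date, run Algorithms~\ref{alg:tokens}
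and~\ref{alg:dp}, and output $\sum_jw_j-w^*$. We have shown that this is
the optimal value. Sorting and Algorithm~\ref{alg:tokens} stay within the
claimed bounds by Lemma~\ref{lem:count}.

The list $L_j$ has $m|W_j|(D+1)^{m-1}$ entries. We generate it by looping
over $i$, then over $x_i\in W_j$, and then over the other coordinates, so
iteration $j$ takes $O_m(1+|L_j|)$ time. By Lemma~\ref{lem:count},
\[
  \sum_{j=1}^n|L_j|\le m^2(D+1)^{m+1}(1+\ln D).
\]
Initializing $f$ and finding its maximum take $O_m(D^m)$ time, so the total
time is $\tilde O_m(n+D^{m+1})$.

The array $f$ and any single list have size $O_m(D^m)$. If each list is
discarded after use, the total space is $O_m(n+D^m)$. Keeping all lists
takes $\tilde O_m(D^{m+1})$ further space. The backward pass reads each
list once, so it finds an optimal schedule within the same time bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

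Theorem~\ref{thm:main} follows from the Lawler-Moore recurrence and two
facts about tokens. There are only $\tilde O_m(D^2)$ of them, and a job
that finds a point exhausted has more possible replacements than fit into a
partial schedule alongside it. The argument does not settle the questions
raised in~\cite{JSW26}, such as whether the exponent $m+1$ can be lowered
for $m\ge2$ and whether one machine admits time
$\tilde O(n+D\max_jp_j)$.

\section*{Declaration of Generative AI Use}
This note, including its proofs, was produced by the AI system Claude,
starting from~\cite{JSW26}.

\begin{thebibliography}{CMWW19}

\bibitem[BHKS26]{BHKS26}
K.~Bringmann, D.~Hermelin, T.~Koana, and D.~Shabtay.
Lawler-Moore speedups via additive combinatorics.
arXiv:2604.13642, 2026.

\bibitem[CMWW19]{CMWW19}
M.~Cygan, M.~Mucha, K.~W\c{e}grzycki, and M.~W{\l}odarczyk.
On problems equivalent to $(\min,+)$-convolution.
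\emph{ACM Transactions on Algorithms} 15(1), 2019.

\bibitem[HMS24]{HMS24}
D.~Hermelin, H.~Molter, and D.~Shabtay.
Minimizing the weighted number of tardy jobs via $(\max,+)$-convolutions.
\emph{INFORMS Journal on Computing}, 2024. arXiv:2202.06841.

\bibitem[HSR98]{HSR98}
E.~Horowitz, S.~Sahni, and S.~Rajasekaran.
\emph{Computer Algorithms}. Computer Science Press, 1998.

\bibitem[Jac55]{Jac55}
J.~R. Jackson.
Scheduling a production line to minimize maximum tardiness.
Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem[JSW26]{JSW26}
K.~Jansen, B.~Schumacher, and C.~Wambsganz.
Compressing the Lawler-Moore dynamic program for weighted tardy jobs.
arXiv:2610.41821, 2026.

\bibitem[LM69]{LM69}
E.~L. Lawler and J.~M. Moore.
A functional equation and its application to resource allocation and
sequencing problems.
\emph{Management Science} 16(1):77--84, 1969.

\bibitem[PRW21]{PRW21}
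A.~Polak, L.~Rohwedder, and K.~W\c{e}grzycki.
Knapsack and Subset Sum with small items.
In \emph{Proc.\ ICALP}, 2021. arXiv:2105.04035.

\end{thebibliography}

\end{document}
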